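\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newcommand{\bbZ}{\mathbb{Z}}\newcommand{\bbN}{\mathbb{N}}\newcommand{\bbS}{\mathbb{S}}
\newcommand{\bbQ}{\mathbb{Q}}\newcommand{\bbF}{\mathbb{F}}
\newcommand{\rmK}{\mathrm{K}}\newcommand{\rmB}{\mathrm{B}}\newcommand{\rmH}{\mathrm{H}}\newcommand{\rmS}{\mathrm{S}}
\newcommand{\cA}{\mathcal{A}}\newcommand{\cB}{\mathcal{B}}\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}\newcommand{\cM}{\mathcal{M}}\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}\newcommand{\cT}{\mathcal{T}}\newcommand{\cU}{\mathcal{U}}
\newcommand{\sfG}{\mathsf{G}}\newcommand{\sfQ}{\mathsf{Q}}
\newcommand{\Post}{\mathrm{Post}}\newcommand{\Fin}{\mathrm{Fin}}
\newcommand{\nil}{\mathrm{nil}}\newcommand{\op}{\mathrm{op}}\newcommand{\id}{\mathrm{id}}
\newcommand{\GL}{\mathrm{GL}}\newcommand{\SL}{\mathrm{SL}}
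\DeclareMathOperator{\Aut}{Aut}\DeclareMathOperator{\Nil}{Nil}
\DeclareMathOperator{\Tr}{Tr}\DeclareMathOperator{\Cyc}{Cyc}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{\bf A Bass--Heller--Swan theorem for Boolean algebras and the stable homology of reversible cellular automata}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

Boolean algebras with an automorphism are the models of a Lawvere theory whose automorphism groups are the groups of reversible cellular automata. We determine the algebraic K-theory space of this theory, and with it the stable homology of these groups, in all degrees and for all alphabets. For Boolean algebras, the assembly map for the infinite cyclic group is split injective on homotopy groups, and its cokernel is a single Nil-term of the sphere spectrum with $2$ inverted. As applications, the groups of inert automorphisms of full shifts are stably acyclic, and every inert automorphism is stably a product of involutions.

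\section{Introduction}

The fundamental theorem of algebraic K-theory describes Loday's assembly map for the infinite cyclic group with coefficients in a ring: it is split injective, and its cokernel consists of two Nil-terms. Bohmann and Szymik~\cite{BS} have extended assembly to a map
\[
\rmK(S)\wedge\rmK(T)\longrightarrow\rmK(S\otimes T)
\]
for arbitrary Lawvere theories $S$ and $T$, and they ask for further cases in which it can be understood. In the cases that they settle, the target is the K-theory of a ring or of a theory of group actions.

In this article, we settle a case where it is neither. Let $\Post_v$ be the theory of $v$--valued Post algebras, for an integer $v\geqslant2$, so that $\Post_2$ is the theory of Boolean algebras. Its K-theory was computed in~\cite{BS:Boole}. We study the Kronecker product $T_v=\Post_v\otimes\bbZ\text{--Sets}$ and the assembly map
\begin{equation}\label{eq:assembly}
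\rmK(\Post_v)\wedge\Sigma^\infty_+\rmS^1\longrightarrow\rmK(T_v).
\end{equation}
The automorphism groups of the free $T_v$--models are the groups $\Aut(X_n)$ of automorphisms of the full shifts $X_n=\{1,\dots,n\}^\bbZ$, for $n=v^r$. These groups of reversible cellular automata have been studied since Hedlund~\cite{Hedlund,BLR}. Let $\Gamma_v$ be their union along $f\mapsto f\times\id_{X_v}$.

We write $R=\bbS[1/v]$. Let $\GL_1^+R$ be the union of those components of $\Omega^\infty R$ that correspond to positive units of $\bbZ[1/v]$, and let $\SL_1R$ be the component of $1$. Let $\Nil(R)$ be the reduced K-theory spectrum of nilpotent endomorphisms of projective $R$--modules.

\begin{theorem}\label{thm:main}
For each $v\geqslant2$, there is a homotopy equivalence
\[
\Omega^\infty_0\rmK(T_v)\simeq\SL_1R\times\rmB\GL_1^+R\times\Omega^\infty\Nil(R).
\]
In particular, the group $\Gamma_v$ has the homology of the space on the right.
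\end{theorem}

This adds the automorphism groups of full shifts to the families with known stable homology, such as the automorphism groups of free groups~\cite{Galatius} and the Higman--Thompson groups~\cite{SW}. It also determines the map~\eqref{eq:assembly} on homotopy groups, see Theorem~\ref{thm:assembly}. For prime $v$, the assembly map is split injective with cokernel $\pi_*\Nil(R)$. Thus there is one Nil-term where rings have two. It is torsion, but not finitely generated.

An automorphism of $X_n$ is \emph{inert} if it lies in the kernel $\Aut^0(X_n)$ of Krieger's dimension representation. The following consequence, proved in Section~\ref{sec:inert}, can be stated without K-theory.

\begin{theorem}\label{thm:inert}
Every class in the reduced integral homology of $\Aut^0(X_n)$ vanishes in $\Aut^0(X_n\times X_m)$ for some $m$. For every inert automorphism $f$ of $X_n$, there is an $m$ such that $f\times\id_{X_m}$ is a product of involutions.
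\end{theorem}

The second statement is the stable form of the finite order generation problem for full shifts~\cite{BLR,Wagoner:FOG}.

The closest earlier work is Wagoner's. He constructed classifying spaces for these groups from Markov partitions and strong shift equivalences, and he proposed studying them by analogy with algebraic K-theory~\cite{Wagoner:K2,Wagoner:triangle}. Our Proposition~\ref{prop:SFT} is a variant of his construction. Boyle and Schmieding~\cite{BSch} found that $\mathrm{NK}_1$ measures the difference between shift equivalence and strong shift equivalence over a ring, which is the $\pi_0$ counterpart of our Proposition~\ref{prop:nil}. On the level of components, positive matrices over dense subrings of the reals have been compared with arbitrary ones by path methods~\cite{KR,BKR}. The dimension representation and the sign and gyration homomorphisms~\cite{BK,KRW} give classes in degree one. We know of no earlier determination of the stable homology in any higher degree. The stabilization in~\cite{HKS}, by powers of the shift, is different from ours.

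The difficulty is that subshifts are described by non-negative matrices, whereas K-theory needs subtraction. Our main new step, Theorem~\ref{thm:linear}, removes the positivity condition in all degrees at once. We let an auxiliary full shift decide at each time whether a given system evolves or is reset. Krieger's marker lemma then splits every homotopy class into contributions from the short periodic orbits of the auxiliary shift. If its alphabet is large, each contribution is a small perturbation of a strictly positive matrix, and for these, positivity is no constraint.

Section~\ref{sec:theory} fixes notation. Section~\ref{sec:traces} collects facts about traces of categories, and Section~\ref{sec:SFT} expresses $\rmK(T_v)$ as such a trace. Section~\ref{sec:linear} contains the marker argument and the proof of Theorem~\ref{thm:main}. The consequences for the assembly map and for inert automorphisms follow in Sections~\ref{sec:assembly} and~\ref{sec:inert}.

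\section{Cellular automata and their algebraic K-theory}\label{sec:theory}

Throughout, categories are $\infty$--categories, and $\cC(P,Q)$ is the space of morphisms from $P$ to $Q$. We write $\Lambda=\bbZ[1/v]$.

\subsection{The Lawvere theory}

The finitely generated free $\Post_v$--models are dual to the sets $\{1,\dots,v\}^r$, with all maps between them~\cite{BS:Boole}. A $T_v$--model is a Post algebra with an automorphism, and the free one on $r$ generators is the sum of a $\bbZ$--indexed family of free Post algebras on $r$ generators. By Stone duality, the finitely generated free $T_v$--models are therefore dual to the full shifts $X_{v^r}$ and the continuous maps that commute with the shift $\sigma$. Sums of models correspond to products of shifts.

It follows that $\Omega^\infty\rmK(T_v)$ is the group completion of $\coprod_r\rmB\Aut(X_{v^r})$ under products. The group completion theorem gives an acyclic map $\rmB\Gamma_v\to\Omega^\infty_0\rmK(T_v)$, see~\cite{RW,BS:Boole}. For edge shifts, state splittings and other notions from symbolic dynamics, we refer to~\cite{LM}.

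\subsection{The Nil-term}

Let $\cP$ be the additive category of finitely generated projective $R$--modules. The nilpotent endomorphisms of objects of $\cP$ form a Waldhausen category~\cite{Waldhausen,Barwick}, whose cofibrations are the maps that are split injective on the underlying modules. The spectrum $\Nil(R)$ is the fiber of the split surjection from its connective K-theory to $\rmK(\cP)$. The same definition applies to $\Lambda$, and $\Nil(\Lambda)$ is contractible because $\Lambda$ is regular~\cite{Grayson}.

\begin{remark}\label{rem:NK}
This is the usual Nil-term. A nilpotent endomorphism of a connective perfect module receives a $\pi_0$--surjection from a sum of copies of $R[t]/t^k$. By the theorem on spherical objects~\cite[\S1.7]{Waldhausen}, we may therefore use perfect modules instead of projective ones. Then $\pi_n\Nil(R)\cong\mathrm{NK}_{n+1}(R)$ by~\cite[Thm.~D]{LT}; see also~\cite{GKM}.

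Let $p$ be the least prime not dividing $v$. The first non-trivial higher homotopy group of $R$ is $\bbZ/p$ in degree $2p-3$. Waldhausen's formula~\cite[\S1]{Waldhausen:I} for the first relative K-group of $R[t]\to\Lambda[t]$ shows that the first non-trivial homotopy group of $\Nil(R)$ is
\[
\pi_{2p-3}\Nil(R)\cong t\,\bbF_p[t].
\]
We use this remark only to make low degrees explicit.
\end{remark}

\section{Traces}\label{sec:traces}

A \emph{bimodule} over a small category $\cC$ is a functor $H$ from $\cC^\op\times\cC$ to spaces. Its \emph{trace} is the coend $\Tr(\cC;H)=\int^PH(P,P)$. We write $\Tr(\cC)$ when $H=\cC(-,-)$. For each essentially surjective functor $\cD\to\cC$, the bar resolution presents the trace as the realization of the simplicial space
\begin{equation}\label{eq:bar}
[q]\longmapsto\int^{P_0,\dots,P_q\in\cD}\cC(P_0,P_1)\times\dots\times\cC(P_{q-1},P_q)\times H(P_q,P_0).
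\end{equation}
If $\cD$ is a set, this is the cyclic bar construction. If $\cD$ is the maximal subgroupoid and $H=\cC(-,-)$, we get the space $\Cyc_q(\cC)$ of \emph{cycles} $P_0\to\dots\to P_q\to P_0$. The composite of a cycle is its \emph{monodromy}.

Traces commute with finite products. Hence the trace of a symmetric monoidal category is an $E_\infty$--monoid, and we denote its unit component by $\Tr(\cC)_1$.

\subsection{Three formal lemmas}

\begin{lemma}\label{lem:slide}
Let $a\colon F\to F'$ be a natural transformation of functors $\cA\to\cC$, and let $\psi\colon H(Q,P)\to\cC(F'Q,FP)$ be a map of $\cA$--bimodules. Then the two maps $\Tr(\cA;H)\to\Tr(\cC)$ induced by $(F,\psi a)$ and $(F',a\psi)$ are homotopic.
\end{lemma}

\begin{proof}
View $a$ as a functor $\cA\times[1]\to\cC$. Composing with $a$ on either side extends $\psi$ to a map of bimodules over $\cA\times[1]$ whose source is pulled back from $H$. It induces a map $\Tr(\cA;H)\times|[1]|\to\Tr(\cC)$.
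\end{proof}

\begin{lemma}\label{lem:loc}
Let $F\colon\cA\to\cC$ be essentially surjective. Suppose that each object $Q$ has an endomorphism $t_Q$ that $F$ inverts, and that $F$ identifies the telescope of $\cA(Q,-)$ along $t_Q$ with $\cC(FQ,F-)$. Then $\Tr(\cA;\cC(F-,F-))\to\Tr(\cC)$ is an equivalence.
\end{lemma}

\begin{proof}
By the Yoneda lemma, the source is $\int^{X\in\cC}\int^{P\in\cA}\cC(X,FP)\times\cC(FP,X)$. For $X=FQ$, the inner coend is the telescope of $\cC(FQ,X)$ along the equivalence $Ft_Q$. This is $\cC(X,X)$.
\end{proof}

Let $I_q=\bbZ\times[q]$ and $I_q^+=\bbN\times[q]$, ordered lexicographically, with $\tau(n,a)=(n+1,a)$. A map between two such sets is \emph{periodic} if it is monotone and commutes with $\tau$. We enlarge the simplex category $\Delta$ in two ways. In $\Xi_1$, the morphisms $[m]\to[q]$ are the periodic maps $I_m^+\to I_q^+$. In $\Xi_2$, they are the pairs $\alpha\leqslant\omega$ of periodic maps $I_m\to I_q$, and $\Delta$ embeds diagonally.

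\begin{lemma}\label{lem:rotate}
Let $Y$ be a presheaf of spaces on $\Xi=\Xi_1$ or $\Xi_2$. Every natural endomorphism of the identity functor of $\Xi$ acts on the realization $|Y|$ by a map homotopic to the identity.
\end{lemma}

\begin{proof}
Such an endomorphism acts trivially on colimits over $\Xi^\op$. So it suffices to show that $\Delta^\op\to\Xi^\op$ is cofinal, that is, that each simplicial set $N=\Xi(-,[q])$ is weakly contractible.

The $m$--simplices of $N$ are the chains $x_0\leqslant\dots\leqslant x_m\leqslant\tau x_0$ in a lattice $L$, namely $L=I_q^+$ or $L=\{(i,j)\in I_q\times I_q\mid i\leqslant j\}$. The join is a simplicial map $N\times N\to N$. There is a sequence $(y_n)_{n\in\bbZ}$ in $L$ with $y_n\leqslant y_{n+1}\leqslant\tau y_n$ such that every element lies between two of its terms. The maps $x\mapsto x\vee y_n$ are then all homotopic. On a finite subcomplex, they are the inclusion for $n\ll0$ and constant for $n\gg0$.
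\end{proof}

\subsection{Nilpotent cycles}

A cycle in a pointed category $\cA$ is \emph{nilpotent} if a power of its monodromy is null. This condition is invariant under faces and degeneracies. It defines a union $\Tr^\nil(\cA)$ of components of $\Tr(\cA)$, which is based at the zero object.

\begin{lemma}\label{lem:tail}
Let $F$ be a functor from $\cA$ to spaces with $F(0)\simeq*$. Then the projection
\[
\int^P\cA(P,P)\times F(P)\longrightarrow\Tr(\cA)
\]
is an equivalence over $\Tr^\nil(\cA)$.
\end{lemma}

\begin{proof}
The relevant part of the source is $|Y|$, where $Y_q$ is the space of nilpotent cycles together with a point $b\in F(P_0)$. Since $F(P_0)$ is the limit of $F$ over the unrolled diagram indexed by $I_q^+$, this is a presheaf on $\Xi_1$. The natural endomorphism $\tau$ fixes the cycle and applies its monodromy to $b$. By Lemma~\ref{lem:rotate}, passing to the telescope along $\tau$ does not change $|Y|$. By nilpotence, the telescope of $Y_q$ is $\Cyc_q^\nil(\cA)$.
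\end{proof}

The next proof follows the pattern of Dundas and McCarthy's argument for topological Hochschild homology~\cite{DM}.

\begin{proposition}\label{prop:nil}
The space $\Tr^\nil(\cP)$ is connected and equivalent to $\Omega^\infty\Nil(R)$. The same holds with $\Lambda$ in place of $R$.
\end{proposition}

\begin{proof}
Let $\rmS_m\cP$ be Waldhausen's category of flags of length $m$. We first show that passing to subquotients is an equivalence
\begin{equation}\label{eq:add}
\Tr^\nil(\rmS_m\cP)\simeq\Tr^\nil(\cP)^m.
\end{equation}
Put $\cT=\rmS_m\cP$ and $\cD=\cP\times\rmS_{m-1}\cP$, with objects $X=(X',X'')$. Direct sum is an essentially surjective functor $\cD\to\cT$. It has a retraction, which takes the first term of a flag and the quotient flag, and which detects nilpotence. As a $\cD$--bimodule, $\cT(X,Y)$ is $\cD(X,Y)\times I(X'',Y')$, where $I$ consists of the off-diagonal maps.

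Coends of additive bimodules over an additive category compute tensor products of connective module spectra, and $I\otimes_\cD I=0$. Hence the $q$--th term of~\eqref{eq:bar} for $\cD\to\cT$ is $\Tr(\cD;\cD\times I^{q+1})$. Lemma~\ref{lem:tail}, applied in the variable $X'$, shows that it maps to $\Tr(\cD)$ by an equivalence over the nilpotent components. Now~\eqref{eq:add} follows by induction.

A nilpotent matrix over the principal ideal domain $\Lambda$ is conjugate to a strictly triangular one. By~\eqref{eq:add}, every point of $\Tr^\nil(\cP)$ is thus connected to a zero endomorphism. That factors through the zero object, so $\Tr^\nil(\cP)$ is connected.

Let $K_q$ be the connective K-theory of the Waldhausen category of nilpotent $q$--cycles in $\cP$. A flag of nilpotent cycles is the same as a nilpotent cycle of flags. Realizing in both orders and using~\eqref{eq:add}, we obtain $\rmB\Tr^\nil(\cP)\simeq\Omega^\infty\Sigma|K_\bullet|$.

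It remains to identify $|K_\bullet|$. Let $N_q$ be the fiber of the split surjection $K_q\to\rmK(\cP)^{q+1}$. The simplicial spectrum $\rmK(\cP)^{\bullet+1}$ has contractible realization, so $|K_\bullet|\simeq|N_\bullet|$. For a cycle $P$ with $q\geqslant1$ that begins with $P_0\xrightarrow{f}P_1\xrightarrow{g}P_2$, let $P'$ be the cycle in which this part is replaced by
\[
P_0\xrightarrow{(1,f)}P_0\oplus P_1\xrightarrow{(0,g)}P_2.
\]
Write $S(Q)$ for the cycle with $Q$ in position $1$ and zeros elsewhere. There are natural cofiber sequences $S(P_0)\to P'\to P$ and $s_0d_1P\to P'\to S(P_1)$. By additivity, $s_0d_1$ induces the identity on $\pi_*N_q$. Since also $d_1s_0=\id$, the simplicial spectrum $N_\bullet$ is constant, with value $N_0=\Nil(R)$.
\end{proof}

\section{Subshifts of finite type as a trace}\label{sec:SFT}

Let $\Fin$ be the commutative semiring space of finite sets and bijections. A matrix over $\Fin$ is a span of finite sets. Let $\cB$ be the category whose objects are the non-empty finite sets and whose morphisms are the matrices without zero rows or columns. It is symmetric monoidal under products.

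A cycle in $\cB$ is a finite directed graph without sources or sinks, with its vertices arranged in layers $P_0,\dots,P_q$. Its bi-infinite paths, indexed by $I_q$, form a subshift of finite type, with $\sigma$ acting through $\tau$. Faces and degeneracies induce canonical conjugacies.

\begin{proposition}\label{prop:SFT}
This construction is a symmetric monoidal equivalence from $\Tr(\cB)$ to the groupoid of non-empty subshifts of finite type and conjugacies.
\end{proposition}

\begin{proof}
Fix such a subshift $X$. A cycle together with a conjugacy to $X$ has no automorphisms, because each vertex and edge lies on a bi-infinite path. So the fiber over $X$ is the realization of a simplicial set $\cN$. We have to show that it is weakly contractible.

A $q$--simplex of $\cN$ is the same as a family of finite clopen partitions $E_{ij}$ of $X$, for $i\leqslant j$ in $I_q$, with the following properties. The cells of $E_{ij}$ correspond to the paths from layer $i$ to layer $j$.
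\begin{enumerate}
\item We have $E_{\tau i,\tau j}=\sigma^{-1}E_{ij}$, and the partitions separate points.
\item For $i\leqslant j\leqslant l$, the partition $E_{il}$ is the common refinement $E_{ij}\vee E_{jl}$.
\item If $x$ and $y$ lie in the same cell of $E_{jj}$, there is a point $z$ that agrees with $x$ in $E_{ij}$ for all $i\leqslant j$, and with $y$ in $E_{jl}$ for all $l\geqslant j$.
\end{enumerate}
For periodic maps $\alpha\leqslant\omega$, the family $E_{\alpha i,\omega j}$ has these properties again. Thus $\cN$ is a presheaf on $\Xi_2$. By Lemma~\ref{lem:rotate}, the higher block map $\beta_b$ given by $(\tau^{-b},\tau^b)$ is homotopic to the identity.

Fix a vertex $(F_{cd})$ of $\cN$, that is, a presentation of $X$ as an edge shift. Let $K\subseteq\cN$ be a finite subcomplex, and write $n(j)$ for the $\bbZ$--coordinate of $j\in I_q$. Choose $b\geqslant1$ such that $E_{\tau^{-b}j,\tau^bj}$ refines $F_{n(j)-1,n(j)+1}$ for all simplices of $K$ and all $j$. This is a condition on finitely many vertices.

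Let $W$ be the simplicial set of chains
\[
(c_0,d_0)\leqslant\dots\leqslant(c_q,d_q)\leqslant(c_0+1,d_0+1)
\]
in $\bbZ^2$ with $c_a\leqslant0\leqslant d_a$ for all $a\in[q]$. It is connected. We extend such a chain periodically to $I_q$, so that $c_j\leqslant n(j)\leqslant d_j$. For a $q$--simplex of $K\times W$, put
\[
E'_{ij}=E_{\tau^{-b}i,\tau^bj}\vee F_{c_i,d_j}.
\]
Properties (1) and (2) are clear. For (3), let $x$ and $y$ agree in $E'_{jj}$, and let $z$ be the point provided by (3) for $E$ at $j$. It agrees with $x$ in $E$ up to $\tau^bj$, and with $y$ in $E$ from $\tau^{-b}j$ on. By the choice of $b$, it agrees with $x$ in $F$ up to $n(j)$, and with $y$ in $F$ from $n(j)$ on. As $x$ and $y$ agree in $F_{c_j,d_j}$, the point $z$ is as required.

We have constructed a map $K\times W\to\cN$. At the vertex $(0,0)$ of $W$, it is $\beta_b$. At $(-c,c)$ for large $c$, the second partition refines the first, and the map is constant. Hence the inclusion of $K$ is null-homotopic.
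\end{proof}

We now invert $v$. The plus construction preserves products, so $\Fin^+$ is a commutative semiring space. The cyclic permutation of the factors of $\{1,\dots,v\}^5$ is even, hence trivial in $\Fin^+$. Therefore the telescope $\Fin_v$ of $\Fin^+$ along multiplication by $v$ is the localization of $\Fin^+$ as a commutative semiring space~\cite[App.~C]{BNT}.

We have $\pi_0\Fin_v=\Lambda_{\geqslant0}$, and there is a map $\Fin_v\to\Omega^\infty R$ of semiring spaces. This map is an equivalence on each \emph{positive} component. Indeed, there it is a colimit of maps $\rmB\Sigma_m^+\to\Omega^\infty_m\bbS$. Their connectivity tends to infinity with $m$, by the Barratt--Priddy--Quillen theorem and homological stability for the alternating groups~\cite{Hausmann}. Compare~\cite{BS:Boole}.

Let $\cB^+$ and $\cB_v$ be defined like $\cB$, with matrices over $\Fin^+$ and $\Fin_v$. There is a symmetric monoidal functor $\cB_v\to\cP$ that sends $P$ to $R^P$. We call a matrix \emph{positive} if all its entries are strictly positive in $\Lambda$. By the preceding paragraph:
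\begin{equation}\label{eq:positive}
\text{the map }\cB_v(Q,P)\to\cP(R^Q,R^P)\text{ is an equivalence over the positive matrices.}
\end{equation}

\begin{proposition}\label{prop:K}
There is an equivalence $\Omega^\infty_0\rmK(T_v)\simeq\Tr(\cB_v)_1$.
\end{proposition}

\begin{proof}
The map $\Tr(\cB)\to\Tr(\cB^+)$ is a homology equivalence, by~\eqref{eq:bar} with $\cD$ the set of objects. By Lemma~\ref{lem:loc}, the space $\Tr(\cB_v)$ is the telescope of $\Tr(\cB^+)$ along multiplication by $v$. Under Proposition~\ref{prop:SFT}, multiplication by $v$ is the product with $X_v$. So the map $\Tr(\cB)\to\Tr(\cB_v)$ of $E_\infty$--monoids inverts $X_v$, and it induces the corresponding localization in homology. By the group completion theorem, the induced map $\Omega^\infty_0\rmK(T_v)\to\Tr(\cB_v)_1$ is a homology equivalence. Both spaces are connected H-spaces.
\end{proof}

\section{Markers and linearization}\label{sec:linear}

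In this section, we compare $\Tr(\cB_v)_1$ with its linear analogue $\Tr(\cP)_1$. We first split off the Perron eigenvectors and state the comparison for what remains. Its proof takes up the rest of the section.

\subsection{Splitting off the Perron line}

Let $j\colon\cP\to\cP$ be the functor $W\mapsto R\oplus W$.

\begin{definition}
The category $\cM$ is the following full subcategory of the pullback of $\cB_v\to\cP$ along $j$. Its objects are the finite sets $P$ with a splitting $R^P\simeq R\oplus\tilde P$ for which the inclusion of $R$ and the projection to $R$ are positive.
\end{definition}

A morphism $f$ in $\cM$ is thus a morphism in $\cB_v$ whose linear image is identified with $1\oplus\tilde f$. By~\eqref{eq:positive}, the one-point set is a zero object of $\cM$. There are functors $\cM\to\cP$, given by $P\mapsto\tilde P$, and $j\colon\cM\to\cB_v$, which forgets the splitting. For both functors named $j$, we write $J$ for the image of a zero morphism. For objects of $\cM$, this is a positive matrix of rank one.

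Let $\cU=\rmB\GL_1^+R$. By~\eqref{eq:positive}, this is the subcategory of $\cB_v$ that consists of the one-point set and its automorphisms. Let $\cU'=\rmB\GL_1R\subseteq\cP$.

\begin{proposition}\label{prop:split}
The functors $j$ and the tensor products induce equivalences
\[
\Tr(\cU)_1\times\Tr^\nil(\cM)_0\simeq\Tr(\cB_v)_1,\qquad
\Tr(\cU')_1\times\Tr^\nil(\cP)\simeq\Tr(\cP)_1,
\]
where the subscript $0$ denotes the component of the base point.
\end{proposition}

\begin{proof}
Say that a cycle in $\cB_v$ or $\cP$ has \emph{rank one} if its monodromy $A$, as a matrix over $\Lambda$, is such that $A^m=A^{m+1}$ has rank one for large $m$. This condition is invariant under faces and degeneracies, so it holds on the unit components.

Let $P$ be a cycle of rank one in $\cP$. We have $\pi_*P_i=\pi_0P_i\otimes\pi_*R$, with the monodromy acting through $\pi_0$. Hence inverting the monodromy gives a cycle $L$ in $\cU'$ with monodromy $1\in\Lambda$, and the fiber $W$ of $P\to L$ is a nilpotent cycle in $\cP$. The mapping spectra between cycles of these two kinds vanish in both directions, since the monodromy acts on their homotopy groups both invertibly and nilpotently. So there is a contractible space of splittings $P\simeq L\oplus W$. In other words, the fiber of $P\mapsto L$ over the trivial cycle is $\Cyc_q^\nil(\cP)$.

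Now let $P$ come from a cycle of rank one in $\cB_v$. At each $P_i$, the matrix $A^m$ is non-negative, of rank one, and without zero rows or columns. It is therefore the product of a positive column and a positive row. This orients the lines $L_i$ compatibly, so that $L$ becomes a cycle in $\cU$. By the definition of $\cM$, the fiber of $P\mapsto L$ over the trivial cycle is $\Cyc_q^\nil(\cM)$.

In both cases, the cycles $L$ with monodromy $1$ form a connected group under tensor products, and $P\mapsto L$ is equivariant for it. So the space of cycles of rank one is the product of this group and the fiber. Now realize.
\end{proof}

\begin{theorem}\label{thm:linear}
The map $\Tr^\nil(\cM)_0\to\Tr^\nil(\cP)$ is an equivalence.
\end{theorem}

We start by approximating the target. For $m\geqslant2$ and objects $Q,P$ of $\cM$, let $V_m(Q,P)\subseteq\cP(\tilde Q,\tilde P)$ consist of those $g$ for which the matrix $m\oplus g\colon R^Q\to R^P$ is positive. These are bimodules over $\cM$. They increase with $m$, and their union is $\cP(\tilde Q,\tilde P)$. There are maps of bimodules
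\begin{equation}\label{eq:V}
\cM(Q,P)\longrightarrow V_m(Q,P)\longrightarrow\cB_v(Q,P).
\end{equation}
The first is $f\mapsto\tilde f$. The second lifts $g\mapsto m\oplus g$ by means of~\eqref{eq:positive}. Again by~\eqref{eq:positive}, the composite is $f\mapsto jf+(m-1)J$.

\begin{lemma}\label{lem:V}
The space $\Tr(\cP)$ is the colimit of the spaces $\Tr(\cM;V_m)$.
\end{lemma}

\begin{proof}
We apply Lemma~\ref{lem:loc} to $\cM\to\cP$. Every object of $\cP$ is free. A free module of rank $d$ arises as $\tilde P$ with $|P|=d+1$, from the row $(1,\dots,1)$ and any positive column over $\Lambda$ whose entries sum to $1$.

The matrix $1\oplus v^{-1}=v^{-1}\id+(1-v^{-1})J$ is positive, so it defines an endomorphism $t_Q$ of each $Q$ in $\cM$. Every composite $ft_Q$ is positive. Hence the telescope of $\cM(Q,P)$ can be computed on the positive morphisms, which form a union of components of $\cP(\tilde Q,\tilde P)$. These exhaust it, since $1\oplus v^{-i}g$ is positive for large $i$.
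\end{proof}

\subsection{Systems driven by a full shift}

In this subsection, the functor $j\colon\cA\to\cC$ is either $j\colon\cM\to\cB_v$ or $j\colon\cP\to\cP$.

For a finite directed graph $\sfQ$, let $\Tr(\cA;\sfQ)$ be the coend of $\prod_e\cA(P_{s(e)},P_{t(e)})$, with one variable $P_w\in\cA$ for each vertex $w$ and one factor for each edge $e$. If $\sfQ$ is a single loop, this is $\Tr(\cA)$. In general, there is a diagonal map $\Tr(\cA)\to\Tr(\cA;\sfQ)$.

Let $\sfG$ be a finite graph without sources or sinks. A \emph{labelling} $\lambda$ assigns a vertex of $\sfQ$ to every vertex of $\sfG$, and an edge of $\sfQ$ to some of the edges of $\sfG$, compatibly with end points. The labelled edges are called \emph{active}. A labelling induces a map
\begin{equation}\label{eq:driven}
\Tr(\cA;\sfQ)\longrightarrow\Tr(\cC)
\end{equation}
as follows. The functor sends $(P_w)$ to the sum of the objects $jP_{\lambda(z)}$ over the vertices $z$ of $\sfG$. The map of bimodules sends $(f_e)$ to the block matrix whose entry from $z$ to $z'$ is a sum over the edges $\varepsilon\colon z\to z'$. An active edge contributes $jf_{\lambda(\varepsilon)}$, and an inactive one contributes $J$. None of the matrices that we form has a zero row or column, so they do lie in $\cB_v$ in the first case.

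Let $\Sigma$ be an alphabet whose size is a power of $v$, and let $Z=\Sigma^\bbZ$. A finite interval in $\bbZ$, or \emph{window}, determines a de Bruijn graph that presents $Z$. Its edges are the words on that window. Let $C\subseteq Z$ be a clopen set that depends only on the coordinates in the window. Declaring the words of $C$ active, with $\sfQ$ a single loop, we get a map
\[
\theta_C\colon\Tr(\cA)\longrightarrow\Tr(\cC).
\]
If $\Sigma=\Sigma_1\times\Sigma_2$, we may also use different windows for the two factors.

\begin{lemma}\label{lem:germ}
Up to homotopy, $\theta_C$ depends only on the subshift $Y=\bigcap_n\sigma^nC$.
\end{lemma}

\begin{proof}
Extending a window by one position to the right is an out-splitting of the graph. That is, the edges are partitioned into classes with a common source, and these classes are the new vertices. Let $a$ map the summand of a vertex diagonally to the summands of its classes. Let the entry of $\psi$ from a class to a vertex be the sum of the contributions of the edges in that class that end there. Then $\psi a$ is the old matrix and $a\psi$ is the new one, so Lemma~\ref{lem:slide} applies. Extending to the left is dual. Hence the windows do not matter.

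Suppose that a vertex $z$ has no active incoming edge. All entries into $z$ are then sums of copies of $J$, which factors through $j0$. So the matrix factors as $a\psi$, where $a$ is the map $j0\to jP$ at $z$ and the identity elsewhere. By Lemma~\ref{lem:slide}, we may pass to $\psi a$, which has $j0$ in place of $jP$ at $z$. This matrix does not depend on which edges out of $z$ are active, and we may deactivate them all. The dual statement holds for a vertex without active outgoing edges.

Repeating these steps, we deactivate every edge that does not lie on a bi-infinite active path. The edges that remain are the words of $Y$.
\end{proof}

We write $\theta_Y$ from now on. The map $\theta_Z$ is $j$ followed by multiplication with the invertible element $|\Sigma|$ of $\Tr(\cC)$. All maps $\theta_Y$ send the base point to the component of $|\Sigma|$. Translation identifies this component with the H-space $\Tr(\cC)_1$, so free homotopies suffice to compare maps on homotopy groups. For $n\geqslant1$, we obtain homomorphisms
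\[
\theta_Y\colon\pi_n\Tr^\nil(\cA)\longrightarrow\pi_n\Tr(\cC)_1,\qquad\text{with }\theta_Z=j_*.
\]

\begin{lemma}\label{lem:sum}
If $Y$ is a union of distinct periodic orbits $\gamma_1,\dots,\gamma_N$, then $\theta_Y=\sum_i\theta_{\gamma_i}$.
\end{lemma}

\begin{proof}
For a long window, the words of $Y$ form $N$ vertex-disjoint circuits in the de Bruijn graph. Let $\sfQ$ consist of $N$ disjoint loops. Label the $i$--th circuit by the $i$--th loop, label the other vertices arbitrarily, and leave the other edges inactive. This gives a map $\Tr(\cA)^N\to\Tr(\cC)$ whose restriction to the diagonal is $\theta_Y$. Its restriction to the $i$--th factor is $\theta_{\gamma_i}$, because we may replace $jP$ by $j0$ at vertices without active edges, as in the previous proof. On homotopy groups, the diagonal is the sum of the inclusions.
\end{proof}

The following identity resembles the necklace decomposition of Witt vectors. It is essential that $k$ does not depend on the alphabet.

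\begin{proposition}\label{prop:marker}
For each class $\xi\in\pi_n\Tr^\nil(\cA)$ with $n\geqslant1$, there is an integer $k$ such that, for every alphabet $\Sigma$ as above,
\[
j_*\xi=\sum_\gamma\theta_\gamma\,\xi,
\]
where $\gamma$ runs over the periodic orbits of $\Sigma^\bbZ$ of period less than $k$.
\end{proposition}

\begin{proof}
Let $\sfQ_k$ be the graph with vertices $0,\dots,k-1$, a circuit of edges $e_i\colon i\to i+1$ modulo $k$, and one more loop at $0$. Let $\delta\colon\Tr(\cA)\to\Tr(\cA;\sfQ_k)$ be the diagonal. Let $\delta_0$ be the variant that puts the zero morphism on $e_0$. We claim that $\delta$ and $\delta_0$ agree on $\xi$ for large $k$.

By the Yoneda lemma, composition around the circuit is an equivalence from $\Tr(\cA;\sfQ_k)$ to $\int^P\cA(P,P)\times\cA(P,P)$. The latter space is the realization of the simplicial space of cycles with an additional morphism $P_q\to P_0$. Consider a cycle with last arrow $s\colon P_q\to P_0$ and monodromy $A\colon P_0\to P_0$. The map $\delta$ adds the morphism $A^{k-1}s$ to it, and $\delta_0$ adds the zero morphism.

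Composing the additional morphism with $A$ is a simplicial self-map. Over nilpotent cycles, its telescope is levelwise equivalent to $\Cyc^\nil_\bullet(\cA)$. So the two sections given by $s$ and by zero are homotopic in the telescope. On the compact sphere that represents $\xi$, they are homotopic at a finite stage. This proves the claim, and we fix such a $k\geqslant2$.

Krieger's marker lemma~\cite[Lemma~10.1.8]{LM} provides a clopen set $D\subseteq Z$ with two properties. The sets $\sigma^iD$ for $0\leqslant i<k$ are pairwise disjoint. And if $\sigma^iz\notin D$ for all $|i|<k$, then $z_{[-k,k]}$ has a period less than $k$. Two consecutive such words have the same least period, by the theorem of Fine and Wilf. So the points whose orbits avoid $D$ are exactly the points of period less than $k$.

Choose a long window. Label the words of $\sigma^iD$ by $e_i$ for $0\leqslant i<k$, and all other words by the loop. Label the vertices accordingly: a point of $\sigma^iD$ with $0<i<k$ starts at $i$, and every other point starts at $0$. This is a labelling of the de Bruijn graph by $\sfQ_k$. The composite of~\eqref{eq:driven} with $\delta$ is $\theta_Z$, and its composite with $\delta_0$ is $\theta_{Z\setminus D}$. Now apply Lemmas~\ref{lem:germ} and~\ref{lem:sum}.
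\end{proof}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
Let $k$ be given, and let $m\geqslant v$ be a power of $v$. Choose $\Sigma$ of size $m\,v^k$, and let $\gamma$ be a periodic orbit of period less than $k$. We claim that there is a map
\[
\theta'_\gamma\colon\Tr(\cM;V_m)\longrightarrow\Tr(\cB_v)
\]
with the following two properties.
\begin{enumerate}
\item[(a)] Precomposed with $\Tr(\cM)\to\Tr(\cM;V_m)$, it is the map $\theta_\gamma$ for $\cA=\cM$.
\item[(b)] Followed by $\Tr(\cB_v)\to\Tr(\cP)$, it is the composite of $\Tr(\cM;V_m)\to\Tr(\cP)$ and the map $\theta_\gamma$ for $\cA=\cP$.
\end{enumerate}

The orbit $\gamma$ uses fewer than $k$ letters. So we can identify $\Sigma$ with $\Sigma_1\times\Sigma_2$, where $|\Sigma_2|=m$, in such a way that all these letters have the same second coordinate $*$. Then $\gamma=\gamma_1\times\{*\}^\bbZ$ for a periodic orbit $\gamma_1$ of $\Sigma_1^\bbZ$.

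Compute $\theta_\gamma$ with a long window for $\Sigma_1$ and a window of length one for $\Sigma_2$. The graph is then a de Bruijn graph for $\Sigma_1$ with every edge replaced by $m$ parallel edges. One of these is active if the original edge is a word of $\gamma_1$, and none is active otherwise. Each such group of edges contributes either $jf+(m-1)J$ or $mJ$. By~\eqref{eq:V}, the first expression is the image of $\tilde f\in V_m$. Using the second map of~\eqref{eq:V} in its place defines $\theta'_\gamma$, and both properties hold by construction.

We show that the map of the theorem is injective on $\pi_n$ for $n\geqslant1$. Let $\xi$ lie in the kernel, and choose $k$ for $\xi$ as in Proposition~\ref{prop:marker}. By Lemma~\ref{lem:V}, the class $\xi$ vanishes in $\Tr(\cM;V_m)$ for some power $m$ of $v$. With $\Sigma$ as above, property~(a) gives $\theta_\gamma\xi=0$ for all $\gamma$ of period less than $k$. Hence $j_*\xi=0$. By Proposition~\ref{prop:split}, this implies $\xi=0$.

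For surjectivity, let $\eta\in\pi_n\Tr^\nil(\cP)$, and choose $k$ for $\eta$. By Lemma~\ref{lem:V}, the class $\eta$ comes from $\Tr(\cM;V_m)$ for some power $m$ of $v$. By property~(b), each $\theta_\gamma\eta$ comes from $\pi_n\Tr(\cB_v)_1$, and so does their sum $j_*\eta$. The two decompositions in Proposition~\ref{prop:split} are compatible. Projecting to the second factors shows that $\eta$ comes from $\pi_n\Tr^\nil(\cM)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Propositions~\ref{prop:K} and~\ref{prop:split}, Theorem~\ref{thm:linear} and Proposition~\ref{prop:nil} give
\begin{equation}\label{eq:final}
\Omega^\infty_0\rmK(T_v)\simeq\Tr(\cB_v)_1\simeq\Tr(\cU)_1\times\Omega^\infty\Nil(R).
\end{equation}
The trace of the groupoid $\cU$ is the free loop space of the infinite loop space $\rmB\GL_1^+R$. Its unit component is $\SL_1R\times\rmB\GL_1^+R$.
\end{proof}

\section{The assembly map for Boolean and Post algebras}\label{sec:assembly}

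We can now compute the map~\eqref{eq:assembly} on homotopy groups. It is an isomorphism on $\pi_0$, where both groups are infinite cyclic.

\begin{theorem}\label{thm:assembly}
For $n\geqslant2$, the assembly map is split injective on $\pi_n$ with cokernel $\pi_n\Nil(R)$. On $\pi_1$, it is injective with cokernel $\pi_1\Nil(R)\oplus\Lambda^\times_{>0}/v^\bbZ$. If $v$ is prime, then
\[
\rmK_n(T_v)\cong\rmK_n(\Post_v)\oplus\rmK_{n-1}(\Post_v)\oplus\pi_n\Nil(R)
\]
for all $n\geqslant0$, and the assembly map is the inclusion of the first two summands.
\end{theorem}

\begin{proof}
Let $M=\coprod_r\rmB\Sigma_{v^r}$ be the multiplicative $E_\infty$--monoid that defines $\rmK(\Post_v)$. It maps to the endomorphisms of the one-point set in $\cB$, which gives a symmetric monoidal functor $\rmB M\to\cB$. The trace $\Tr(\rmB M)$ is the tensor $M\otimes\rmS^1$ in $E_\infty$--monoids, and its group completion is the source of~\eqref{eq:assembly}.

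At an alphabet $A$ in $M$, the generator of the circle is the $1$--simplex formed by $A$ and the one-point set. Under Proposition~\ref{prop:SFT}, it maps to the shift of $A^\bbZ$, for a suitable orientation of the circle. So $\Tr(\rmB M)\to\Tr(\cB)$ is the map of $E_\infty$--monoids given by $A\mapsto A^\bbZ$ and the natural automorphism $\sigma$. This is the pairing that defines the assembly map~\cite{BS}.

The composite $\rmB M\to\cB\to\cB_v$ factors through $\cU$. In the decomposition~\eqref{eq:final}, the assembly map therefore lands in the first factor, where it is the map
\[
\rmK(\Post_v)\wedge\Sigma^\infty_+\rmS^1\longrightarrow\mathrm{gl}_1^+R\wedge\Sigma^\infty_+\rmS^1.
\]
The map $\rmK(\Post_v)\to\mathrm{gl}_1^+R$ is an isomorphism on $\pi_n$ for $n\geqslant1$, by the description of $\Fin_v$ in Section~\ref{sec:SFT}. On $\pi_0$, it is the inclusion of $v^\bbZ$ into $\Lambda^\times_{>0}$, which is onto if $v$ is prime.
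\end{proof}

\begin{example}
For Boolean algebras, Remark~\ref{rem:NK} gives
\[
\rmK_1(T_2)\cong\bbZ,\qquad\rmK_2(T_2)=0,\qquad\rmK_3(T_2)\cong\bbZ/3\oplus t\,\bbF_3[t].
\]
These are also the first three homology groups of $\Gamma_2$. The assembly map is an isomorphism below degree three, and it misses an infinite group in degree three. By contrast, the assembly map for the field $\bbF_2$, which concerns linear cellular automata, is an equivalence.
\end{example}

\begin{example}
The abelianization of $\Gamma_v$ is $\Lambda^\times_{>0}$ if $v$ is even. If $v$ is odd, it is $\Lambda^\times_{>0}\oplus\bbZ/2\oplus t\,\bbF_2[t]$.
\end{example}

\section{Inert automorphisms}\label{sec:inert}

An edge path in $\Tr(\cB)$ is a chain of elementary strong shift equivalences, and the lines $L$ in the proof of Proposition~\ref{prop:split} are the eventual ranges of the matrices. Hence the homomorphism
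\[
\Gamma_v\longrightarrow\pi_1\rmB\GL_1^+R=\Lambda^\times_{>0}
\]
from Theorem~\ref{thm:main} is the dimension representation, up to the choice of its sign. Let $\Gamma_v^0$ be its kernel, the union of the groups $\Aut^0(X_{v^r})$.

\begin{corollary}\label{cor:inert}
The group $\Gamma_v^0$ has the homology of $\SL_1R\times\rmB\SL_1R\times\Omega^\infty\Nil(R)$. Its reduced integral homology consists of torsion of order prime to $v$. The rational homology of $\Gamma_v$ is an exterior algebra with one generator of degree one for each prime divisor of $v$.
\end{corollary}

\begin{proof}
Acyclic maps pull back to acyclic maps on covering spaces, and this gives the first statement.

Let $\bbF$ be $\bbQ$, or $\bbF_\ell$ for a prime $\ell$ dividing $v$. The higher homotopy groups of $R$ are finite of order prime to $v$, so the first two factors are $\bbF$--acyclic. For the same reason, base change along $R\to\Lambda$ is an $\bbF$--homology equivalence on the mapping spaces of $\cP$. By~\eqref{eq:bar}, it is one on traces. The third factor thus has the $\bbF$--homology of $\Omega^\infty\Nil(\Lambda)\simeq*$, by Proposition~\ref{prop:nil}. This proves the second statement. The third follows, because $\Lambda^\times_{>0}$ is free abelian on the prime divisors of $v$.
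\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:inert}]
We may assume $n\geqslant2$. Let $x$ be a class in the reduced homology of $\Aut^0(X_n)$. By Corollary~\ref{cor:inert} for $v=n$, its image in $\Aut^0(X_{n^r})$ is killed by a positive integer $N$ for some $r\geqslant1$. Take the product with $X_{N^r}$, and apply the corollary for $v=nN$. In $\Gamma^0_{nN}$, the order of $x$ divides $N$ and is prime to $N$. So $x$ vanishes there, and hence at a finite stage.

In degree one, this says that for inert $f$ there is a full shift $X=X_n\times X_m$ on which $f\times\id$ is a product of commutators. For $g,h\in\Aut(X)$, we have
\[
[g,h]\times\id\times\id=[\,g\times g^{-1}\times\id,\ h\times\id\times h^{-1}\,]
\]
on $X\times X\times X$. If $s$ is the flip of $X\times X$, then $g\times g^{-1}$ is the product of the two involutions $(g\times\id)s(g\times\id)^{-1}$ and $s$. The same applies to $h$, and the result follows.
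\end{proof}

\begin{remark}
All our results are stable. We do not prove homological stability for the groups $\Aut(X_{v^r})$, and we do not decide whether $m=1$ suffices for the second statement of Theorem~\ref{thm:inert}. Theorem~\ref{thm:main} describes a space, and we make no claim about the infinite loop structure on its last factor. It would be interesting to determine the assembly maps for Boolean algebras and the groups $\bbZ^d$ with $d\geqslant2$, which concern cellular automata in higher dimensions.
\end{remark}

\end{document}
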